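# Non-monotonic phase boundary and reentrant Mott transition in bosonic ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the commensurate Bose-Hubbard ladder by eliminating the transverse excitations of its rungs. We show that the critical on-site interaction $U_C$ does not rise monotonically with the inter-chain hopping $t_\perp$, contrary to earlier reports. At unit filling it passes through a maximum and approaches its limit from above, as $U_C=2u_2+u_2^2/(2t_\perp)+O(t_\perp^{-2})$, where $u_2$ is the critical interaction of a chain with two bosons per site. Raising $t_\perp$ alone therefore takes the ladder from a Mott insulator to a superfluid and back. We obtain the maximum in closed form at large filling, and find that the overshoot grows to a factor $3/2$ in wide ladders. These asymptotic results use the standard renormalization-group description of the transition. Without that input, we prove an error bound for the reduction to a chain, and we prove that the Mott gap is non-monotonic at strong coupling.

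## I. Introduction

Ultracold bosons in optical lattices undergo a transition from a superfluid (SF) to a Mott insulator (MI), which has been observed in three dimensions and in one [1,2]. A ladder is the simplest geometry in which to ask how hopping between chains affects it. Such hopping delocalizes the bosons, and one expects more of it always to favor the superfluid. The aim of this work is to show that this expectation fails.

The Hamiltonian of the two-leg ladder is

$$
H=-t\sum_{i,\alpha}(a^\dagger_{i,\alpha}a_{i+1,\alpha}+\text{h.c.})-t_\perp\sum_i(a^\dagger_{i,1}a_{i,2}+\text{h.c.})+\frac U2\sum_{i,\alpha}n_{i,\alpha}(n_{i,\alpha}-1).\tag{1}
$$

Here $\alpha=1,2$ labels the legs and $i$ labels $L\ge3$ rungs on a ring. The mean number $N$ of bosons per rung is an integer, and unit filling is $N=2$. We write $H_{\rm ch}(u)$ for a single Bose-Hubbard chain with hopping $t$ and interaction $u$, and $u_N$ for its critical interaction at filling $N$. Density matrix renormalization group (DMRG) calculations give $u_1\simeq3.28t$ and $u_2\simeq5.56t$ [3].

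Donohue and Giamarchi [4] predicted a Berezinskii-Kosterlitz-Thouless (BKT) transition from the MI to the SF as $t_\perp$ grows. They also observed that for $t_\perp\to\infty$ the ladder becomes a chain with interaction $U/2$. Luthra, Mishra, Pai and Das [5] computed the phase diagram by DMRG for $t_\perp\le20t$, and concluded that $U_C$ increases and saturates at $2u_2$. Danshita *et al.* [6] likewise found that the unit-filling Mott lobe shrinks with $t_\perp$, and obtained reentrance by tilting the ladder. Most recently, Carfora *et al.* [7] described the half-filled boundary by a fit in which $U_C-2u_1$ vanishes as $1/\ln^2t_\perp$.

Here we determine how the limit is approached at every integer $N$, and find reentrance in the uniform, untilted ladder. Two of our ingredients are known. Virtual excitation of a second internal mode renormalizes the interactions of bosons [8,9], and the charging energy of a condensate is the derivative of its chemical potential [10]. To our knowledge, their consequences for the phase boundary of the ladder have not been derived.

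Section II describes the reduction to a chain and states the one non-rigorous input. Section III presents and discusses the results, and Section IV concludes.

## II. Effective chain method

We introduce $s_i=(a_{i,1}+a_{i,2})/\sqrt2$ and $d_i=(a_{i,1}-a_{i,2})/\sqrt2$, with occupations $p_i$ and $m_i$ and $n_i=p_i+m_i$. With $\hat N=\sum_in_i$,

$$
H+t_\perp\hat N=2t_\perp\sum_im_i+H_1+V+V^\dagger,\tag{2}
$$

$$
H_1=T_s+T_d+\frac U4\sum_i\big[p_i(p_i-1)+m_i(m_i-1)+4p_im_i\big],\qquad V=\frac U4\sum_id_i^{\dagger2}s_i^2 .
$$

$T_s$ and $T_d$ describe hopping of the two modes along the ladder with amplitude $t$.

Only $V$ leads out of the $d$ vacuum, at a cost $4t_\perp$. The Schrieffer-Wolff expansion [11] in this vacuum is

$$
H_{\rm eff}=H_1-\frac{V^\dagger V}{4t_\perp}+\frac{V^\dagger[H_1,V]+\text{h.c.}}{32t_\perp^2}+O(t_\perp^{-3}).
$$

There $V^\dagger V=\frac{U^2}8\sum_in_i(n_i-1)$. The commutator has three parts:

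- Creating a $d$ pair raises the on-site part of $H_1$ by $U(n_i-2)$.
- The $s$ hopping gives $[T_s,s_i^2]=2t\,s_i(s_{i+1}+s_{i-1})$.
- The $d$ hopping splits the pair, so that $V^\dagger$ cannot remove it, and contributes nothing.

Hence

$$
H_{\rm eff}=H_{\rm ch}(u)+\frac{U^2}{128t_\perp^2}\sum_i\Big[Un_i(n_i-1)(n_i-2)+t\big(s_i^{\dagger2}s_i(s_{i+1}+s_{i-1})+\text{h.c.}\big)\Big]+O(t_\perp^{-3}),\tag{3}
$$

$$
u=\frac U2-\frac{U^2}{16t_\perp}.\tag{4}
$$

No expansion in $t/U$ has been made. At order $1/t_\perp$ the ladder is still exactly a Bose-Hubbard chain, with unchanged hopping and weaker repulsion.

**A bound uniform in the length.** Let $L\omega(\mu)$ be the lowest eigenvalue of $H+(t_\perp-\mu)\hat N$, and $L\omega_{\rm ch}(u,\mu)$ that of $H_{\rm ch}(u)-\mu\hat N$. For $U>0$ and $\mu$ in compact sets, and all sufficiently large $t_\perp$,

$$
|\omega(\mu)-\omega_{\rm ch}(u,\mu)|\le C/t_\perp^2 ,\tag{5}
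$$

where $C$ and the threshold on $t_\perp$ are independent of $L$. The proof has three steps.

First we bound the moments of a chain with interaction $v\in[U/4,U/2]$. A ground state of definite particle number is translation invariant, by the Perron-Frobenius theorem. It satisfies $\langle s_i^{\dagger2}[H_{\rm ch}(v)-\mu\hat N,s_i^2]\rangle\ge0$. Evaluating the commutator and applying the Schwarz inequality to the hopping term gives

$$
v\langle n(n-1)(2n-3)\rangle\le(2|\mu|+4t)\langle n^2\rangle .
$$

Since $\langle n^2\rangle\le\langle n^3\rangle^{2/3}$, the moment $\langle n^3\rangle$ is bounded uniformly in $L$.

Next we bound $\omega$ from below. Put $D=2t_\perp-2t-\mu$ and take $D\ge U/2$. On each rung,

$$
Dm+Upm+\frac U4(d^{\dagger2}s^2+\text{h.c.})\ge-\frac{U^2}{16D}\,p(p-1).\tag{6}
$$

To see this, note that the last term on the left links $(p,m)$ to $(p-2,m+2)$ with amplitude $g=\frac U4\sqrt{p(p-1)(m+1)(m+2)}$. Let $\psi,\psi'$ be the amplitudes of these two states, and use

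$$
2g|\psi\psi'|\le\frac{g^2}{2D}|\psi|^2+2D|\psi'|^2\quad(m=0),\qquad 2g|\psi\psi'|\le g|\psi|^2+g|\psi'|^2\quad(m\ge1).
$$

A state with $m=0$ then loses exactly the right side of (6). A state with $m\ge1$ loses at most $\frac58Upm$ through its upward link. Through its downward link it loses $Dm$ if $m=2$, and at most $\frac U4(p+\frac32)m$ if $m\ge3$. These losses total at most $Dm+Upm$, which proves (6).

Combining (6) with $T_d\ge-2t\sum_im_i$ gives $\omega\ge\omega_{\rm ch}(v,\mu)$ for $v=U/2-U^2/(8D)$. Because $v-u=O(t_\perp^{-2})$ and $\langle n^2\rangle$ is bounded, this is the lower half of (5).

For the upper bound, take the ground state of the chain at interaction $u$, and on each rung replace

$$
|n\rangle\to\gamma_n|n,0\rangle-\sigma_n|n-2,2\rangle,\qquad \sigma_n=\min(1,z_n),\quad\gamma_n=\sqrt{1-\sigma_n^2},\quad z_n=\frac{U\sqrt{2n(n-1)}}{16t_\perp}.
$$

The on-site energy exceeds $\frac u2n(n-1)$ by

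$$
4t_\perp(\sigma_n^2-2z_n\sigma_n\gamma_n+z_n^2)+U(n-2)\sigma_n^2\le8t_\perp z_n^3+Unz_n^2 .
$$

Within this subspace $d$ has no matrix elements. That of $s$ is $\sqrt n\,\gamma_n\gamma_{n-1}+\sqrt{n-2}\,\sigma_n\sigma_{n-1}$, which lies between $\sqrt n(1-2z_n^2)$ and $\sqrt n$. The total error per rung is therefore at most a constant times $\langle1+n^3\rangle/t_\perp^2$. This proves (5).

**Locating the transition.** At integer filling the long-wavelength theory of the chain is a sine-Gordon model, and the BKT point lies on the separatrix of its flow [12]. Consider a weak short-range perturbation that conserves particle number and respects translation, reflection and time reversal. At fixed density it adds no new relevant operator. It changes only the velocity, the Luttinger parameter and the umklapp amplitude. It does so smoothly, since these are set by a finite number of coarse-graining steps.

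The usual law $\ln(\text{gap})\propto-(u-u_N)^{-1/2}$ says that varying $u$ crosses the separatrix transversally. The implicit function theorem then gives the following rule.

> **(S)** Such a perturbation, of strength $\epsilon$ relative to $u_N$, shifts the critical value of $u/t$ by a relative amount $O(\epsilon)$.

For large $N$ the chain tends to a quantum rotor chain with $u_N\propto Nt$ [13], so (S) holds uniformly in $N$. This argument is the standard one, but it is not a mathematical proof. All our statements about $U_C$ rely on it.

## III. Results and discussion

**Approach to the strong-rung limit.** By (3) and (S), the transition occurs at $U/2-U^2/(16t_\perp)=u_N+O(t_\perp^{-2})$. Solving for $U$ gives, for every integer $N\ge1$,

$$
\boxed{\,U_C(t_\perp)=2u_N+\frac{u_N^2}{2t_\perp}+O(t_\perp^{-2})\,}\tag{7}
$$

The correction is positive and contains no new nonuniversal number. With $t=1$ and the values of Ref. [3],

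$$
U_C\simeq11.1+\frac{15.4}{t_\perp}\quad(\text{unit filling}),\qquad U_C\simeq6.6+\frac{5.4}{t_\perp}\quad(\text{half filling}).
$$

The second formula replaces the $1/\ln^2t_\perp$ form of Ref. [7] as the asymptotic law.

At unit filling the boundary starts from $U_C(0)=u_1<2u_2$ and ends by descending to $2u_2$. It therefore has a maximum at finite $t_\perp$. Now fix $U$ slightly above $2u_2$ and raise $t_\perp$. The decoupled chains are insulating, and the ladder is superfluid wherever $U_C(t_\perp)>U$. It becomes insulating again at

$$
t_\perp\simeq\frac{u_2^2}{2(U-2u_2)}.\tag{8}
$$

The mechanism is visible in (4). At finite $t_\perp$, two bosons on a rung avoid each other by virtually occupying the antibonding orbital. Raising $t_\perp$ removes this possibility and strengthens the repulsion. The competing loss of hopping amplitude appears only at order $t_\perp^{-2}$ in (3).

**The maximum in closed form.** Both effects can be summed for large $N$. We take $U\sim Nt$ and $t_\perp\sim N^2t$, holding $y=\sqrt{1+UN/(2t_\perp)}$ fixed. An isolated rung with $n$ bosons has the Hamiltonian

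$$
h=\frac U4n(n-2)+2t_\perp m+\frac U4(s^\dagger d+d^\dagger s)^2,\tag{9}
$$

including the shift $t_\perp n$. In the basis labeled by $m$, the operator $s$ acts as $\sqrt{n-m}$. The last term is thus $\frac{Un}4(d+d^\dagger)^2$, with corrections in powers of $1/n$.

The resulting oscillator has frequency $2t_\perp y_n$, where $y_n=\sqrt{1+Un/(2t_\perp)}$. Its ground state $\chi_n$ has

$$
\epsilon_n=\frac U4n(n-2)+t_\perp(y_n-1)+\dots,\qquad \nu_n=\langle m\rangle=\frac{y_n+y_n^{-1}-2}4+O(1/n).
$$

The omitted energies are $O(U)$ and vary with $n$ only on the scale $N$. For $n-N=O(1)$, the on-site energy is therefore that of a chain with interaction

$$
\tilde u=\epsilon''_N=\frac U2\Big[1-\frac{y^2-1}{4Ny^3}+O(N^{-2})\Big],\tag{10}
$$

and higher derivatives are $O(U/N^2)$.

The states $\chi_n$ and $\chi_{n-1}$ are real, normalized and differ by $O(1/N)$, so their overlap is $1-O(N^{-2})$. It follows that

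$$
\langle\chi_{n-1}|s|\chi_n\rangle=\sqrt n\,\Big[1-\frac{\nu_N}{2N}+O(N^{-2})\Big].
$$

The corresponding element of $d$ vanishes by parity. The hopping of the effective chain is thus $\tilde t=t(1-\nu_N/N)$.

The matrix elements of $s$ to excited rung states are $O(N^{-1/2})$, and those of $d$ are $O(1)$. Leg hopping therefore excites a rung with amplitude $O(t)$, at a cost of order $N^2t$. The resulting second-order terms are $O(U/N^3)$.

By (S), the transition lies at $\tilde u/\tilde t=(u_N/t)[1+O(N^{-2})]$. This gives

$$
\boxed{\,U_C=2u_N\Big[1+\frac{2-y-y^{-3}}{4N}+O(N^{-2})\Big],\qquad y=\sqrt{1+\frac{Nu_N}{t_\perp}}\,}\tag{11}
$$

The maximum is at $y^4=3$, so to leading order in $1/N$

$$
t_\perp^{*}=\frac{Nu_N}{\sqrt3-1},\qquad \frac{U_C^{\max}}{2u_N}-1=\frac{\frac12-3^{-3/4}}N\simeq\frac{0.061}N.\tag{12}
$$

Equations (3) and (11) can be checked against each other. With $x=y^2-1$, the correction in (11) is $(x/4-7x^2/16+\dots)/N$. The first term reproduces (7). In (3), the three-body term raises $\tilde u$ by the fraction $3x^2/(8N)$, and the correlated hopping lowers $\tilde t$ by $x^2/(16N)$. Together these reproduce the second term.

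Extrapolating (12) to $N=2$, which is only an estimate, puts the maximum near $t_\perp=15t$, about $0.35t$ above the limit. The scan of Ref. [5] stopped at $20t$ and quoted an uncertainty of $0.3t$. Such a broad maximum would look like saturation there.

**Ladders with more legs.** For $M\ge3$ legs with open transverse boundaries, the overshoot survives as $N\to\infty$. We hold $M$ and $UN/t_\perp$ fixed. The rung energy is then, to leading order, the Gross-Pitaevskii energy

$$
\mathcal E(n)=\min_{\sum_\alpha q_\alpha=n}\Big[-2t_\perp\sum_{\alpha=1}^{M-1}\sqrt{q_\alpha q_{\alpha+1}}+\frac U2\sum_{\alpha=1}^Mq_\alpha^2\Big],\tag{13}
$$

where $q_\alpha\ge0$ is the occupation of leg $\alpha$.

As above, zero-point motion changes $\tilde u=\mathcal E''(N)$ and $\tilde t=t$ by relative amounts $O(1/N)$. The profile $q_\alpha$ now depends on $n$, so leg hopping excites a rung with amplitude $O(t\sqrt N)$. The cost is still of order $N^2t$, and these processes are of relative order $N^{-2}$.

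Writing $\mathcal E''(N)=UI$, we obtain $U_C=(u_N/I)[1+O(1/N)]$. Expanding (13) to second order about the minimizer $q$ gives

$$
I=\min_{\sum_\alpha w_\alpha=1}\Big[\sum_\alpha w_\alpha^2+\frac{t_\perp}{2U}\sum_\alpha\sqrt{q_\alpha q_{\alpha+1}}\Big(\frac{w_\alpha}{q_\alpha}-\frac{w_{\alpha+1}}{q_{\alpha+1}}\Big)^2\Big].\tag{14}
$$

The Schwarz inequality gives $I\ge1/M$, and the choice $w=q/N$ gives $I\le\sum_\alpha q_\alpha^2/N^2$.

The hopping term of (13) alone is minimized by $q^0_\alpha=\frac{2N}{M+1}\sin^2\frac{\pi\alpha}{M+1}$. For $M\ge3$ this profile is not uniform, so it is not a stationary point of the full energy. The true minimizer has lower total energy and no lower hopping energy. Hence $\sum q_\alpha^2<\sum(q^0_\alpha)^2$, and

$$
\frac1M\le I<\frac3{2(M+1)}.\tag{15}
$$

By (14), the lower value is approached for $t_\perp\ll UN$, where $q$ is flat. The upper value is approached for $t_\perp\to\infty$, where $w\to q^0/N$.

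Throughout this regime the boundary thus lies above its limit $U_C(\infty)=\frac23(M+1)u_N$. It reaches $Mu_N$, which is larger by the factor

$$
\boxed{\,\frac{3M}{2(M+1)}\,}\tag{16}
$$

This is $9/8$ for three legs and tends to $3/2$ for many. Strong rung hopping narrows the cloud from a flat profile to a sine, and this raises its charging energy.

The same expansion applies at unit filling when $N=M\to\infty$ with $\lambda=t_\perp/(UM^2)$ fixed. The transverse excitations still cost of order $N^2t$, and the zero-point sums converge because the rung is one-dimensional.

The minimizer then solves $-\lambda\psi''+\psi^3=\tilde\mu\psi$ on $[0,1]$ with $\psi(0)=\psi(1)=0$. The solution is $\psi\propto\mathrm{sn}(2\mathsf K\xi\,|\,\kappa)$ [14], where $\mathsf K$ and $\mathsf E$ denote the complete elliptic integrals of parameter $\kappa$. It has $\tilde\mu=4\lambda(1+\kappa)\mathsf K^2$ and density $\rho=8\lambda\mathsf K(\mathsf K-\mathsf E)$. Using $MI=d\tilde\mu/d\rho$ at $\rho=1$, we find the boundary

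$$
\frac{U_C}{Mu_M}\to\frac{2\,\partial_\kappa[\mathsf K(\mathsf K-\mathsf E)]}{\partial_\kappa[(1+\kappa)\mathsf K^2]},\qquad \frac{t_\perp}{U_CM^2}=\frac1{8\mathsf K(\mathsf K-\mathsf E)},\qquad 0<\kappa<1.\tag{17}
$$

The first ratio runs from $1$ at $\kappa\to1$ to $2/3$ at $\kappa\to0$. For $U/(Mu_M)$ fixed between these values, a sufficiently wide ladder at unit filling passes through the sequence MI–SF–MI as $t_\perp$ rises from zero.

**The Mott gap.** We return to two legs at unit filling and give a result that does not use (S). Let $e(n)$ be the ground-state energy per rung of $H+t_\perp\hat N$ at density $n$ per rung, for $L\to\infty$. This function is convex. The Mott gap is $G=\mu_+-\mu_-$, where $\mu_\pm=e'(2\pm0)$.

There is an absolute constant $C_0$ such that, for all $U>0$ and $t_\perp\ge0$,

$$
G_0-2C_0t\le G\le G_0+8t,\tag{18}
$$

$$
G_0=U-2t_\perp+\sqrt{U^2+16t_\perp^2}-\sqrt{U^2+2Ut_\perp+4t_\perp^2}.
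$$

Now $G_0=U$ at $t_\perp=0$, $G_0=(\sqrt{17}-\sqrt7-1)U<0.478U$ at $t_\perp=U$, and $G_0\to U/2$ as $t_\perp\to\infty$. So for $U>50(2C_0+8)t$, the gap at $t_\perp=U$ is strictly smaller than at $t_\perp=0$ and at all sufficiently large $t_\perp$.

To prove (18), we diagonalize (9). The lowest energies are $\epsilon_0=\epsilon_1=0$ and

$$
\epsilon_2=\frac U2+2t_\perp-\sqrt{\frac{U^2}4+4t_\perp^2},\qquad\epsilon_3=2U+2t_\perp-\sqrt{U^2+2Ut_\perp+4t_\perp^2}.
$$

Put $\mu_-^0=\epsilon_2$ and $\mu^0_+=\epsilon_3-\epsilon_2$. Then $G_0=\mu_+^0-\mu_-^0>0$, with $\mu_-^0\ge0$ and $\mu_+^0\le U$. The other two-boson levels lie at least $U/2$ above $\epsilon_2$.

For $n+1$ bosons the interaction energy is at least $\frac U4(n+1)(n-1)$. Removing one boson from a symmetric state removes the fraction $2/(n+1)$ of it, together with a nonnegative share of $2t_\perp m$. Hence

$$
\epsilon_{n+1}-\epsilon_n\ge\frac U2(n-1)\ge\mu_+^0\qquad(n\ge3).
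$$

Take $\eta>0$ and $\mu\in[\mu_-^0+\eta,\mu_+^0-\eta]$, and set $k=h-\epsilon_2-\mu(n-2)$. The facts above show that $k$ annihilates the two-boson ground state and is at least $\eta\max(1,|n-2|)$ on its orthogonal complement. In particular, $k\ge0$ and $n\le2+k/\eta$.

Product states give $e(3)\le\epsilon_3$ and $e(1)\le0$. The bound $k\ge0$, together with the bound $-2t$ per particle for leg hopping, gives $e(2)\ge\epsilon_2-4t$. Convexity then yields $G\le e(3)+e(1)-2e(2)\le G_0+8t$.

For the lower bound we use Theorem 1 of Yarotsky [15], in the following form. Consider a translation-invariant Hamiltonian $\sum_i(A_i+B_i)$ on a ring, with nearest-neighbor terms and possibly infinite-dimensional sites. Let each $A_i$ be diagonal in a fixed product basis, annihilate one product state, and be at least $1$ on its complement. There are absolute constants $\alpha_0,\beta_0>0$ such that $\pm B_i\le\alpha_0A_i+\beta_0$ implies a unique gapped ground state.

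Let $T_{i,i+1}$ be the leg hopping between two rungs, and choose $A_i=(k_i+k_{i+1})/\eta$ and $B_i=2T_{i,i+1}/\eta$. Their sum over $i$ is $(2/\eta)[H+(t_\perp-\mu)\hat N]$, up to a constant. Moreover,

$$
\pm B_i\le\frac{2t}\eta(n_i+n_{i+1})\le\frac{2t}\eta(A_i+4).
$$

The theorem applies for $\eta=C_0t$ with $C_0=\max(2/\alpha_0,8/\beta_0)$. It continues to apply as the leg hopping is reduced to zero at fixed $\eta$. The ground state stays nondegenerate along this path, so it contains exactly $2L$ bosons.

The whole interval $[\mu_-^0+C_0t,\mu_+^0-C_0t]$ therefore lies in the Mott plateau. If this interval is empty, the lower bound in (18) is trivial. This completes the proof.

The dip extends beyond strong coupling if one accepts two standard properties of the insulating chain [12]. Its gap $G_{\rm ch}(u)$ grows with $u$ at a nonzero rate, and its density leaves the plateau as $c\,|\mu-\mu_\pm|^{1/2}$.

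Suppose that an edge of the ladder's plateau lies a distance $\delta$ outside that of the chain (4). Integrating the density difference over this interval and using (5) gives $\frac23c\,\delta^{3/2}\le2C/t_\perp^2$. Thus

$$
G\le G_{\rm ch}\Big(\frac U2-\frac{U^2}{16t_\perp}\Big)+O(t_\perp^{-4/3}).\tag{19}
$$

The error is smaller than the shift in the argument. For every $U>2u_2$, the gap therefore lies below $G_{\rm ch}(U/2)$ at large $t_\perp$.

These predictions can be tested. At fixed $L$ and particle number the expansion (3) converges for large $t_\perp$, so the shift (4) already appears in the finite-size gaps used in DMRG. Ladders with independently tunable $t$ and $t_\perp$ can be made in double-well optical lattices [6]. The two-leg overshoot is estimated at a few percent, and wider ladders offer a much larger window.

## IV. Conclusions

We have shown that the critical interaction of the bosonic ladder at unit filling overshoots its strong-rung limit. Inter-chain hopping thus first destroys the Mott insulator and then restores it. We have obtained the exact leading correction at every commensurate filling, the position and height of the maximum at large filling, and an overshoot of up to $3/2$ for wider ladders.

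The error bound (5) and the gap estimate (18) are rigorous. The formulas for $U_C$ rest on the standard BKT input (S), which we have not proved. The height of the two-leg maximum at $N=2$ is only estimated here, and a numerical study extending well beyond $t_\perp=20t$ could determine it.
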